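\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\MR}{\mathcal{M}_{\mathcal{R}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weighted bounds for the strong maximal function]{A short proof of the improved weighted bounds for the strong maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the weighted $L^p$ bound of Ombrosi and Rey for the strong maximal function, for all $1<p<\infty$ and $d\geq2$. It gives their exponent in the plane and a smaller one when $d\geq3$. The geometry of families of rectangles is replaced by an elementary reverse H\"older estimate on a single rectangle. Their weak-type bound also follows from this estimate.
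\end{abstract}

\maketitle

\section{Introduction}

Write $\mathcal{R}$ for the family of rectangles $R=I_1\times\dots\times I_d$ in $\mathbb{R}^d$, and $\avg{f}_R$ for the mean of $f$ on $R$. The strong maximal function and, for $1<p<\infty$, the strong $A_p$ characteristic of a weight $w$ are
\begin{align*}
  \MR f=\sup_{R\in\mathcal{R}}\avg{|f|}_R\ind_R,
  \qquad
  [w]_{A_p(\mathcal{R})}=\sup_{R\in\mathcal{R}}\avg{w}_R\avg{\sigma}_R^{p-1},
  \qquad \sigma=w^{1-p'}.
\end{align*}
Applying Buckley's theorem \cite{Buckley} in one variable at a time bounds the norm of $\MR$ on $L^p(w)$ by a multiple of $[w]_{A_p(\mathcal{R})}^{d/(p-1)}$.

Lerner \cite{Lerner2026} recently proved that the one-parameter exponent $1/(p-1)$ is not admissible when $d=p=2$. In the other direction, Ombrosi and Rey \cite[Theorem 1.1]{OR} were the first to beat iteration: they lowered the exponent to
\begin{align}\label{OR}
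  \frac{d}{p-1}-\frac{\lfloor d/2\rfloor}{2p(p-1)}.
\end{align}
The aim of this note is to give a simpler proof of their theorem. We prove it in the following form, where $H_d=1+\frac12+\dots+\frac1d$ and $H_0=0$.

\begin{theorem}\label{main}
  If $1<p<\infty$, $d\geq2$, and $w\in A_p(\mathcal{R})$, then
  \begin{align*}
    \|\MR f\|_{L^p(w)}\lesssim_{p,d}[w]_{A_p(\mathcal{R})}^{\alpha}\|f\|_{L^p(w)},
    \qquad
    \alpha=\frac{d}{p-1}-\frac{d-H_d}{p(p-1)}.
  \end{align*}
\end{theorem}

This contains their result, because $[w]_{A_p(\mathcal{R})}\geq1$ and
\begin{align*}
  d-H_d=\sum_{k=2}^d\Big(1-\frac1k\Big)\geq\frac{d-1}{2}\geq\frac{\lfloor d/2\rfloor}{2}.
\end{align*}
The exponent $\alpha$ equals \eqref{OR} for $d=2$ and is smaller for $d\geq3$. For example, when $p=2$ it is $7/4$ in the plane, and $29/12$ instead of $11/4$ in $\mathbb{R}^3$.

The proof in \cite{OR} reduces to dyadic rectangles, selects an antichain by a variational argument, and shows that its pairwise intersections are sparse. Duality and an inequality for sums over intervals then give a planar weak-type bound. This is interpolated with the help of the sharp reverse H\"older inequality of \cite{LPR}, and iterated over pairs of coordinates. Our proof of Theorem~\ref{main} uses none of these steps. It treats one arbitrary rectangle at a time, and the only maximal theorem it needs is the one on the line.

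The idea is the following. Let $K=[\sigma]_{A_{p'}(\mathcal{R})}$. The reverse H\"older inequality for $\sigma$ gains an exponent of order $1/K$, and iteration pays the reciprocal of this gain in each variable. However, $\sigma$ cannot concentrate that fast on a product of $d$ small sets: there the gain is of order $K^{-1/d}$. As a result every rectangle has one direction that costs only $K^{1/d}$. Induction on the dimension then gives $K^{H_d}$ in place of $K^d$.

Several ingredients come from earlier work. Lemma~\ref{product} runs the classical stopping-time proof of the reverse H\"older inequality \cite{CoifmanFefferman} in each variable. Its gain comes from counting disjoint products of sets of half measure. That is also the source of the gain in \cite[Theorem 2.3 and Lemma 2.4]{OR}, and a similar grid of cells underlies the example in \cite{Lerner2026}. The operator in Theorem~\ref{aux} is a scalar variant of the auxiliary maximal operator of Christ and Goldberg \cite{CG,Goldberg}, who also bound theirs by a reverse H\"older inequality. Pointwise domination by weighted maximal functions is in the spirit of \cite{Lerner2008}.

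Although Theorem~\ref{main} no longer depends on a weak-type bound, the same estimate gives one when combined with the classical selection of C\'ordoba and Fefferman \cite{CF}.

\begin{theorem}\label{weak}
  Let $\theta_2=1/2$, and $\theta_d=H_{d-1}$ for $d\geq3$. Under the hypotheses of Theorem~\ref{main},
  \begin{align*}
    \|\MR f\|_{L^{p,\infty}(w)}\lesssim_{p,d}[w]_{A_p(\mathcal{R})}^{\beta}\|f\|_{L^p(w)},
    \qquad
    \beta=\frac dp+\frac{\theta_d}{p(p-1)}.
  \end{align*}
\end{theorem}

In \cite[Theorem 1.2]{OR} this appears with $d-1-\frac12\lfloor d/2\rfloor$ in place of $\theta_d$. The two numbers agree for $d=2,3$, and $\theta_d$ is smaller for $d\geq4$.

The proofs of both theorems close Section~2.

\section{The reverse H\"older estimate and its applications}

Throughout, we write
\begin{align*}
  A=[w]_{A_p(\mathcal{R})},\qquad
  K=A^{1/(p-1)}=[\sigma]_{A_{p'}(\mathcal{R})},\qquad
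  \avg{h}^v_R=\frac{\avg{hv}_R}{\avg{v}_R}.
\end{align*}
Implicit constants depend only on $p$, $d$, and the exponents $r,s$ below. Averages over lower-dimensional rectangles use the Lebesgue measure of that dimension, and the average over a point is the value there. Suprema may be taken over open rectangles with rational endpoints, so exceptional null sets can be fixed once and ignored. By Lebesgue differentiation, the restriction of $w$ to almost every line or hyperplane in the coordinate directions has characteristic at most $A$.

We recall some standard facts, in which $h\geq0$. H\"older's inequality gives
\begin{align}\label{Ap}
  \avg{h}_R^p\leq A\avg{h^p}_R^w
  \qquad\text{and}\qquad
  \avg{h}_R^{p'}\leq K\avg{h^{p'}}_R^\sigma.
\end{align}
Let $M_i^vh(x)$ be the supremum of $\avg{h}_L^v$ over the segments $L\ni x$ parallel to the $i$-th axis, and let $M_i=M_i^1$. Being one-dimensional, $M_i^v$ is of weak type $(1,1)$ with respect to $v$ with constant $2$, for every weight $v$. By Marcinkiewicz interpolation,
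\begin{align}\label{HL}
  \int \big(M_i^v(h^t)\big)^{1/t}\,v\lesssim\frac{1}{1-t}\int h\,v,
  \qquad \frac{1}{1+p}\leq t<1.
\end{align}
Using \eqref{Ap} on segments, we also get
\begin{align}\label{line}
  w(\{M_ih>\lambda\})\leq\frac{2A}{\lambda^p}\int h^pw
  \qquad\text{and}\qquad
  \int (M_ih)^{2p}w\lesssim A\int h^{2p}w.
\end{align}
For the second bound, apply the first to $h\ind_{\{h>\lambda/2\}}$ at height $\lambda/2$ and integrate against $\lambda^{2p-1}\,d\lambda$.

The whole improvement comes from the next lemma. For $d=1$ and $u_1=\sigma/\avg{\sigma}_R$ it is the usual reverse H\"older inequality.

\begin{lemma}\label{product}
  Let $d\geq1$. There is $\delta\in(0,1)$, with $\delta\sim K^{-1/d}$, such that the following holds for every rectangle $R=I_1\times\dots\times I_d$. If $u_i\geq0$ are functions on $I_i$ with $\avg{u_i}_{I_i}\leq1$, and $u(x)=\min_iu_i(x_i)$, then
  \begin{align*}
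    \avg{u^\delta}_R^\sigma\leq5.
  \end{align*}
\end{lemma}

\begin{proof}
  For $k\geq0$, let $U_i^k$ be the union of the maximal intervals $Q$, obtained from $I_i$ by repeated bisection, with $\avg{u_i}_Q>4^k$. These sets decrease with $k$, and $u_i\leq4^k$ almost everywhere outside $U_i^k$. Each maximal $Q$ has $\avg{u_i}_Q\leq2\cdot4^k$, so
  \begin{align*}
    |Q\cap U_i^{k+1}|\leq4^{-k-1}\int_Qu_i\leq\frac12|Q|.
  \end{align*}
  Thus, if $Q_i$ is a maximal interval of $U_i^{k_i}$ for each $i$, the set $\prod_i(Q_i\setminus U_i^{k_i+1})$ fills at least $2^{-d}$ of the rectangle $\prod_iQ_i$. Apply the second inequality in \eqref{Ap} to its indicator and sum over these rectangles:
  \begin{align*}
    \sigma\Big(\prod_iU_i^{k_i}\Big)\leq2^{dp'}K\,\sigma\Big(\prod_i\big(U_i^{k_i}\setminus U_i^{k_i+1}\big)\Big).
  \end{align*}
  The sets on the right are pairwise disjoint as $(k_1,\dots,k_d)$ varies. Put $a_m=\sigma(\prod_iU_i^m)$. Summing over the $n^d$ choices with $m\leq k_i<m+n$ gives
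  \begin{align*}
    n^da_{m+n}\leq2^{dp'}Ka_m.
  \end{align*}
  Take $n=\lceil2^{p'+2}K^{1/d}\rceil$, so that $a_{m+n}\leq a_m/4$, and let $\delta=1/(2n)$. For $j\geq0$ we obtain
  \begin{align*}
    \sigma(\{x\in R:\,u(x)^\delta>2^j\})\leq a_{jn}\leq4^{-j}\sigma(R).
  \end{align*}
  Hence $\avg{u^\delta}_R^\sigma\leq1+\sum_{j\geq0}2^{j+1}4^{-j}=5$.
\end{proof}

It is enough to prove the theorems for strictly positive $f\in L^p(w)$. Write $f=g\sigma$, so that $f^pw=g^p\sigma$. For $1\leq r\leq p$ and a rectangle $R$ of any dimension, set
\begin{align*}
  N_r(R)=\avg{\sigma}_R\big(\avg{g^r}_R^\sigma\big)^{p/r}.
\end{align*}
Since $N_1(R)=\avg{f}_R^p\avg{\sigma}_R^{1-p}$, the $A_p$ condition says that
\begin{align}\label{N1}
  \avg{f}_R^p\avg{w}_R\leq AN_1(R).
\end{align}
Lemma~\ref{product} lets us control $N_r(R)$ through the \emph{cross-sections} $R^i_y=\{x\in R:\,x_i=y\}$ in a single direction, using a mean of order less than one.

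\begin{corollary}\label{direction}
  Let $1\leq r<s\leq p$, and put
  \begin{align*}
    \eps=\Big(\frac1r-\frac1s\Big)\delta\sim K^{-1/d},
    \qquad t=\frac{1}{1+p\eps}.
  \end{align*}
  Given $R\in\mathcal{R}$, let $\phi_i(y)=N_s(R_y^i)$ for $y\in I_i$. Then for some $i=i(R)$,
  \begin{align*}
    N_r(R)\lesssim\avg{\phi_i^t}_{I_i}^{1/t}.
  \end{align*}
\end{corollary}

\begin{proof}
  As $0<\phi_i(y)\leq\avg{g^p\sigma}_{R^i_y}$, we may take $u_i=\phi_i^t/\avg{\phi_i^t}_{I_i}$ in Lemma~\ref{product}. With norms taken in the probability measure $\sigma\,dx/\sigma(R)$ on $R$, H\"older's inequality gives
  \begin{align*}
    \|g\|_r\leq\|u^\eps\|_{\delta/\eps}\,\|gu^{-\eps}\|_s\leq5\sum_{i=1}^d\|gu_i^{-\eps}\|_s.
  \end{align*}
  Let $i$ be the index of the largest term. Under this measure $x_i$ has distribution $d\mu(y)=\avg{\sigma}_{R_y^i}\,dy/(|I_i|\avg{\sigma}_R)$. By Jensen's inequality with exponent $p/s$,
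  \begin{align*}
    N_r(R)=\avg{\sigma}_R\|g\|_r^p
    \lesssim\avg{\sigma}_R\Big(\int_{I_i}\avg{g^s}^\sigma_{R^i_y}\,u_i(y)^{-s\eps}\,d\mu(y)\Big)^{p/s}
    \leq\avg{\phi_iu_i^{-p\eps}}_{I_i}.
  \end{align*}
  Since $1-tp\eps=t$, the last average equals $\avg{\phi_i^t}_{I_i}^{1+p\eps}=\avg{\phi_i^t}_{I_i}^{1/t}$.
\end{proof}

Let $\Phi_i(x)$ be the supremum of $N_s(S)$ over the $(d-1)$-dimensional rectangles $S\ni x$ orthogonal to the $i$-th axis. Then $\phi_i(x_i)\leq\Phi_i(x)$ on $R$. Call $L$ an \emph{$i$-segment} of $R$ if it is obtained from $R$ by fixing all coordinates except $x_i$. For $i=i(R)$, Corollary~\ref{direction} gives
\begin{align}\label{segment}
  N_r(R)\lesssim\avg{\Phi_i^t}_L^{1/t}
  \qquad\text{for every $i$-segment $L$ of $R$.}
\end{align}
This inequality is suited to induction on the dimension.

\begin{theorem}\label{aux}
  For $d\geq0$ and $1\leq r<p$,
  \begin{align*}
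    \int_{\mathbb{R}^d}\sup_{R\ni x}N_r(R)\,dx\lesssim K^{H_d}\int_{\mathbb{R}^d}g^p\sigma.
  \end{align*}
\end{theorem}

\begin{proof}
  For $d=0$ the space is a point, where $N_r=g^p\sigma$. Let $d\geq1$ and $s=(r+p)/2$. The induction hypothesis with exponent $s$, applied on the hyperplanes orthogonal to the $i$-th axis and integrated in $x_i$, gives
  \begin{align}\label{Phi}
    \int\Phi_i\lesssim K^{H_{d-1}}\int g^p\sigma.
  \end{align}
  By \eqref{segment}, $\sup_{R\ni x}N_r(R)\lesssim\sum_i\big(M_i(\Phi_i^t)(x)\big)^{1/t}$. Now use \eqref{HL} and $1-t\sim K^{-1/d}$.
\end{proof}

To obtain the main theorem we repeat the last step of this induction with the weight $w$ present.

\begin{proof}[Proof of Theorem~\ref{main}]
  Take $r=1$ and $s=(1+p)/2$, with $\eps$, $t$ and $\Phi_i$ as above. Define
  \begin{align*}
    \tau=\frac1{1+\eps},\qquad
    \Psi_i=\Big(M_i^w\big((\Phi_i/w)^\tau\big)\Big)^{1/\tau}.
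  \end{align*}
  By \eqref{HL} and \eqref{Phi},
  \begin{align}\label{Psi}
    \int\Psi_i\,w\lesssim K^{1/d}\int\Phi_i\lesssim K^{H_d}\int f^pw.
  \end{align}

  Fix $R$, let $i=i(R)$, and let $L$ be an $i$-segment of $R$. Since $1/t=1/\tau+(p-1)\eps$, H\"older's inequality for the product $\Phi_i=(\Phi_iw^\eps)\,w^{-\eps}$ gives
  \begin{align*}
    \avg{\Phi_i^t}_L^{1/t}
    \leq\avg{(\Phi_i/w)^\tau w}_L^{1+\eps}\,\avg{\sigma}_L^{(p-1)\eps}
    \leq A^\eps\avg{w}_L\Psi_i(x),\qquad x\in L.
  \end{align*}
  Here $A^\eps\lesssim1$, because $\eps\log A\lesssim K^{-1/d}\log K\lesssim1$. Together with \eqref{N1} and \eqref{segment}, this shows that
  \begin{align*}
    \avg{f}_R^p\lesssim A\,\frac{\avg{w}_L}{\avg{w}_R}\,\Psi_i(x),\qquad x\in L.
  \end{align*}
  By Chebyshev's inequality, at least half of the $i$-segments of $R$ satisfy $\avg{w}_L\leq2\avg{w}_R$. Therefore $\avg{f}_R^p\lesssim A\Psi_i$ on at least half of every cross-section $R_y^i$, and so
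  \begin{align*}
    \avg{f}_R^p\lesssim A\,\big\langle\Psi_i^{1/(2p)}\big\rangle_{R_y^i}^{2p},\qquad y\in I_i.
  \end{align*}
  Writing $\widehat M_i$ for the composition of the $d-1$ operators $M_j$ with $j\neq i$, we arrive at the pointwise bound
  \begin{align*}
    (\MR f)^p\lesssim A\sum_{i=1}^d\Big(\widehat M_i\big(\Psi_i^{1/(2p)}\big)\Big)^{2p}.
  \end{align*}
  Integrate against $w$, apply the second inequality in \eqref{line} $d-1$ times, and use \eqref{Psi}:
  \begin{align*}
    \int(\MR f)^pw\lesssim A^d\sum_{i=1}^d\int\Psi_i\,w\lesssim A^dK^{H_d}\int f^pw.
  \end{align*}
  Since $d+H_d/(p-1)=p\alpha$, the proof is complete.
\end{proof}

We finish with the weak-type bound.

\begin{proof}[Proof of Theorem~\ref{weak}]
  If $d\geq3$, bound $\MR$ by $M_1$ composed with the strong maximal operator in the other $d-1$ variables. The first inequality in \eqref{line}, followed by Theorem~\ref{main} on hyperplanes, gives $\lambda^pw(\{\MR f>\lambda\})\lesssim A^dK^{H_{d-1}}\int f^pw$, as claimed.

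  Let $d=2$. By the one-third trick, every interval lies in an interval of comparable length from one of finitely many fixed dyadic grids (see, e.g., \cite{LPW}). It therefore suffices to prove
  \begin{align}\label{goal}
    \lambda^pw\Big(\bigcup_{R\in\mathcal{E}}R\Big)\lesssim A^2K^{1/2}\int f^pw
  \end{align}
  for a finite family $\mathcal{E}$ of rectangles $R=I_R\times J_R$ from one product grid, all with $\avg{f}_R>\lambda$. Apply Corollary~\ref{direction} with $r=1$ and $s=p$. After splitting $\mathcal{E}$ in two, we may assume by symmetry that $i(R)=2$ throughout.

  Go through $\mathcal{E}$ in order of nonincreasing $|I_R|$, and keep $R$ if the rectangles already kept cover at most half of it. Let $\Omega$ be the union of all kept rectangles. An earlier rectangle $S$ that meets $R$ has $I_S\supseteq I_R$. Hence $M_2\ind_\Omega>1/2$ on every member of $\mathcal{E}$, and \eqref{line} gives
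  \begin{align}\label{kept}
    w\Big(\bigcup_{R\in\mathcal{E}}R\Big)\lesssim A\,w(\Omega).
  \end{align}

  From now on we consider only kept rectangles. For $(x,y)\in R$, the number of earlier rectangles containing $(x,y)$ depends only on $y$; call it $h_R(y)$. Every earlier $S$ meeting $R$ has $J_S\subsetneq J_R$, since otherwise $R\subseteq S$. In particular, the rectangles through a given point have strictly increasing heights. The maximal intervals among these $J_S$ are disjoint, cover $\{h_R\geq1\}$, and have total length at most $|J_R|/2$. On each of them $h_R=1+h_S$. Induction on $k$ now gives $|\{h_R\geq k\}|\leq2^{-k}|J_R|$, so $v_R=(3/2)^{h_R}$ satisfies $\avg{v_R}_{J_R}\leq4$.

  Since $s=p$, we have $\phi_2(y)=\avg{f^pw}_{I_R\times\{y\}}$. By \eqref{N1}, Corollary~\ref{direction} and H\"older's inequality,
  \begin{align*}
    \lambda^pw(R)\lesssim A|R|\avg{\phi_2^t}_{J_R}^{1/t}
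    \leq A|R|\avg{\phi_2v_R^{-p\eps}}_{J_R}\avg{v_R}_{J_R}^{p\eps}
    \lesssim A\int_R(2/3)^{p\eps h_R}f^pw.
  \end{align*}
  At a fixed point, $h_R$ takes the values $0,1,2,\dots$ as $R$ runs through the rectangles containing that point. Summing over $R$ therefore gives
  \begin{align*}
    \lambda^pw(\Omega)\lesssim A\sum_{k\geq0}(2/3)^{p\eps k}\int f^pw\lesssim AK^{1/2}\int f^pw.
  \end{align*}
  With \eqref{kept}, this proves \eqref{goal}.
\end{proof}

\section*{Acknowledgments and AI usage}
The planar cases of Theorems~\ref{main} and~\ref{weak}, and the case $d=3$ of Theorem~\ref{weak}, are results of Ombrosi and Rey, whose paper was the starting point of this one. The proofs and the text of this note were produced by an AI model.

\end{document}
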